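\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Coarse Menger Theorem for Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has the coarse Menger property if any two of its vertex sets are either joined by $k$ paths at pairwise distance at least $d$, or separated by $k-1$ balls of radius depending only on $k$ and $d$.
We prove that every locally finite quasi-transitive graph has this property.
This settles the coarse Menger conjecture for the Cayley graphs of all finitely generated groups; it was known for finitely presented groups.
More generally, we prove the conjecture for all graphs in which a path that can avoid a ball can do so near that ball.
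The same method shows that a connected graph of this kind is quasi-isometric to a tree or contains arbitrarily fat grid minors.
\end{abstract}

\section{Introduction}
A class of graphs has the \emph{coarse Menger property} if for all $k$ and $d$ there is an $\ell$ such that, for every graph $G$ in the class and all $X,Y\subseteq V(G)$, either
\begin{enumerate}
\item there are $k$ paths from $X$ to $Y$ at pairwise distance at least $d$, or
\item there are at most $k-1$ balls of radius $\ell$ whose union meets every path from $X$ to $Y$.
\end{enumerate}
An infinite graph has the property if the class consisting of that graph does.

The coarse Menger conjecture of Albrechtsen, Huynh, Jacobs, Knappe, and Wollan~\cite{AHJKW} and of Georgakopoulos and Papasoglu~\cite{GP} asserted this for the class of all graphs, and both papers proved the case $k=2$.
Nguyen, Scott, and Seymour refuted the conjecture~\cite{NSS1}, and then its weak form, which allows any bounded number of balls~\cite{NSS4}.
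The question has therefore become which graphs have the property.
It holds for bounded pathwidth~\cite{DNSS}.
The weak form holds on surfaces~\cite{BPP}, in proper minor-closed classes~\cite{Liu}, and for $d=2$ in bounded degree~\cite{GKL,HNST}.

The central examples of coarse geometry are Cayley graphs.
Here the best result is due to Albrechtsen~\cite{Alb}, who proved the property for graphs whose cycle space is generated by cycles of bounded length, and hence for finitely presented groups.
Her proof uses that the boundary of a connected set is coarsely connected within each complementary component, which need not hold without a finite presentation.
We remove this restriction.

Let $\lambda:\mathbb N\to\mathbb N$ satisfy $\lambda(r)>r$, and write $B(z,r)$ for the ball of radius $r$ around $z$.
A graph $G$ has \emph{$\lambda$-bounded detours} if the following holds for all $z$ and $r$: any two vertices at distance $r+1$ from $z$ that lie in the same component of $G-B(z,r)$ are joined by a path inside $B(z,\lambda(r))\setminus B(z,r)$.

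\begin{theorem}\label{the:main}
For every $\lambda$, the class of graphs with $\lambda$-bounded detours has the coarse Menger property.
\end{theorem}

Neither the degrees nor the growth of $\lambda$ are restricted.
Graphs whose cycle space is generated by cycles of length at most $\kappa$ have bounded detours with $\lambda(r)=r+\kappa$, by~\cite[Lemma~5.1]{AH1}.
Thus Theorem~\ref{the:main} contains Albrechtsen's theorem, whose case $\kappa=4$ is an ingredient of our proof.

A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits of vertices.

\begin{corollary}\label{cor:transitive}
Every locally finite quasi-transitive graph has the coarse Menger property.
In particular, so does every locally finite Cayley graph of a finitely generated group.
\end{corollary}

The radius $\ell$ here depends on the graph, through $\lambda$.
To our knowledge even the weak form of Corollary~\ref{cor:transitive} was open.

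The proof also gives a grid theorem.
A \emph{$K$-fat} model of a graph $H$ consists of a connected set for each vertex of $H$ and, for each edge, a path joining the sets of its ends.
Any two of these must be at distance at least $K$, unless they belong to an edge and one of its ends.

\begin{corollary}\label{cor:grid}
Let $G$ be a connected graph with $\lambda$-bounded detours for some $\lambda$.
Then $G$ is quasi-isometric to a tree, or it contains a $K$-fat model of every finite planar graph for every $K$.
\end{corollary}

For accessible locally finite quasi-transitive graphs this was proved, even with an infinite half-grid, by Albrechtsen and Hamann~\cite{AH2}.
For arbitrary graphs the coarse grid conjecture is false~\cite{AD}.

Our use of contraction follows Korhonen's grid induced minor theorem for bounded degree~\cite{Kor}.
He passes to a subgraph so sparse that its minors are automatically induced.
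He reaches it in a bounded number of rounds, each of which contracts balls around pairwise distant centres, solves the ordinary problem in the contracted graph, and expands the solution.
Gartland, Korhonen, and Lokshtanov~\cite{GKL} applied this to Menger's theorem with $d=2$.
For $d\ge3$, the paths used in the expansion create new close pairs, and the rounds interfere with each other.
Our proof places all its centres on one geodesic, so that the number of conflicts grows only linearly with the radius.
Each round then contracts pieces around distant centres, applies Menger's theorem, and gains one path.

Several other ideas are borrowed.
Covering a geodesic by overlapping bypasses comes from the proofs for $k=2$~\cite{AHJKW,GP,NSS1}.
Our rungs between distant paths follow~\cite{AH2}.
The induction on $k$ that starts from $k-1$ very distant paths is also used in~\cite{Alb}.

\section{Preliminaries}
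Graphs may be infinite.
A vertex set is \emph{connected} if it induces a connected subgraph, and $B(S,r)$ is the set of vertices at distance at most $r$ from $S$.
A ball \emph{separates} $u$ and $v$ if it meets every $u$--$v$ path; this includes the case that it contains $u$ or $v$.
Intervals consist of integers, and the length of $[a,b]$ is $b-a$.

Let $P=p_0\dots p_N$ be a geodesic, so that $\dist(p_s,p_t)=|s-t|$.
We call the indices \emph{times}.
The \emph{height} of a vertex is its distance from $P$.
A time $t$ is \emph{$r$-thin} if $B(p_t,r)$ separates $p_0$ and $p_N$.
All times within $r$ of $0$ or $N$ are $r$-thin.
If $t$ is $r$-thin and $|t-t'|\le r'-r$, then $t'$ is $r'$-thin.

Besides Menger's theorem for finite graphs and digraphs, the proof of Theorem~\ref{the:main} uses one external result.

\begin{theorem}[{\cite{Alb}}]\label{the:alb}
For every $\kappa$, the class of finite or infinite graphs whose cycle space is generated by cycles of length at most $\kappa$ has the coarse Menger property.
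\end{theorem}

Bounded detours allow a path to be moved off a ball.

\begin{lemma}\label{lem:detour}
Let $G$ have $\lambda$-bounded detours, and let $Q$ be a $u$--$v$ path.
If $B(z,r)$ does not separate $u$ and $v$, then $B(Q,2\lambda(r))$ contains a $u$--$v$ path avoiding $B(z,r)$.
\end{lemma}
\begin{proof}
We may assume that $Q$ meets $B(z,r)$.
Let $u'$ precede the first vertex of $Q$ in this ball, and let $v'$ follow the last.
Both lie in the component of $G-B(z,r)$ that contains $u$ and $v$.
Replace the subpath between them by a path in $B(z,\lambda(r))\setminus B(z,r)$.
Every new vertex is within $\lambda(r)+r$ of $Q$.
\end{proof}

\section{Proof of Theorem~\ref{the:main}}
We first introduce \emph{skeletons}, in which disjoint paths are automatically far apart.
We use them to show that many distant paths run alongside any part of a geodesic that has no thin times.
With these paths we link any $k$ pairs of vertices no two of which are separated by the same small ball.
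Finally, we find such pairs in $X\times Y$.
The function $\lambda$ is fixed throughout, and all constants may depend on it.

\subsection{Skeletons}\label{sec:skel}
A \emph{$d$-skeleton} in a graph $G$ is a finite graph $A$, together with a connected set $U_a\subseteq V(G)$ for each vertex and each edge $a$ of $A$, such that
\begin{enumerate}
\item $U_e$ meets $U_v$ whenever $v$ is an end of $e$, and
\item $\dist(U_a,U_b)\ge d$ whenever $a$ and $b$ have no vertex in common.
\end{enumerate}
Taking unions of the sets $U_a$ turns disjoint connected subgraphs of $A$ into connected sets at pairwise distance at least $d$.
Skeletons play the role of the sparsifiable graphs of~\cite{Kor}.

Fix a geodesic $P$ and an interval $J$ of times.
An \emph{$R$-track} over $J$ is a sequence $(W_t)_{t\in J}$ of connected sets with $W_t\subseteq B(p_t,R)$ in which consecutive sets intersect.
We write $W[a,b]=\bigcup_{a\le t\le b}W_t$.
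An \emph{$(n,D,R)$-bundle} consists of $n$ such tracks whose unions are at pairwise distance at least $D$.

We now construct a $d$-skeleton from a bundle.
Put
\[
\delta=4^7d,\qquad h=R+2\delta,\qquad g=10h,
\]
and let $W^1,\dots,W^n$ be an $(n,4\delta,R)$-bundle over $J$.
Let $S_i$ be the union of $W^i$, and let $S=\bigcup_i S_i$.
A set \emph{lies at time $t$} if it is contained in $B(p_t,2h)$.
Since $P$ is a geodesic,
\begin{equation}\label{eq:time}
\text{sets lying at times $t,t'$ with $|t-t'|\ge g$ are at distance at least $\delta$.}
\end{equation}
The construction takes as input a set of \emph{reserved} times, of which the smallest is $\min J+g$ and the largest is $\max J-g$.

\paragraph{Rungs.}
Cut $J$ from the left into \emph{blocks} $[x,x+4gn)$, ignoring an incomplete remainder.
A block is \emph{free} if it contains no reserved time.
In a free block we build one rung at each of the times $\tau=x+4g,\,x+8g,\dots,x+4g(n-1)$, as follows.

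Let $E$ be the set of tracks reached by the earlier rungs of the block, starting with $E=\{1\}$.
The ball $B(p_\tau,R)$ is connected and meets every $S_i$.
It therefore contains a path from $\bigcup_{i\in E}B(S_i,\delta)$ to $\bigcup_{j\notin E}B(S_j,\delta)$ with no inner vertex in $B(S,\delta)$.
Extend both ends of this path by shortest paths to $S$.
The resulting \emph{rung} joins some $S_i$ with $i\in E$ to some $S_j$ with $j\notin E$.
It is contained in $B(p_\tau,R+\delta)$ and has distance at least $\delta$ from all other tracks.
The rungs of a free block form a spanning tree on the $n$ tracks.

\paragraph{Stations.}
List the reserved times and the rung times in increasing order, and cut the list at every gap larger than $3g$.
The parts are the \emph{stations}.
A rung time is at least $4g$ away from every other listed time, so it forms a station by itself.

For each track $i$ and station $\sigma$, create a vertex $(i,\sigma)$, called a \emph{node}, with the set $W^i[\min\sigma-g,\max\sigma+g]$.
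For consecutive stations $\sigma<\sigma'$, join $(i,\sigma)$ to $(i,\sigma')$ by an edge, called a \emph{link}, with the set $W^i[\max\sigma+g,\min\sigma'-g]$.
A rung at time $\tau$ between $S_i$ and $S_j$ is an edge between $(i,\{\tau\})$ and $(j,\{\tau\})$.
By~\eqref{eq:time} it meets the sets of both nodes.

\paragraph{Legs and tails.}
Let $v$ be a vertex with height in $[h,h+\delta]$, and suppose that $p_\tau$ is a vertex of $P$ nearest to $v$, where $\tau$ is reserved.
Follow a shortest path from $v$ to $p_\tau$ and then a shortest path from $p_\tau$ to $W^1_\tau$, stopping at the first vertex in $B(S,\delta)$.
The vertices visited form a \emph{leg} at time $\tau$.
The leg is contained in $B(p_\tau,h+\delta)$.
Since $\dist(v,S)\ge2\delta$, its last vertex has distance exactly $\delta$ from $S$.

The \emph{tail} of the leg is a shortest path from this last vertex to $S$.
It lies at time $\tau$, so by~\eqref{eq:time} it ends in the set of a node at the station containing $\tau$.
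An \emph{outer set} is a connected set consisting of vertices of height at least $h$ together with some legs starting from them.

\begin{lemma}\label{lem:skeleton}
Let $M_1,\dots,M_q$ be outer sets and let $d\le\rho_j\le\delta/4$ for each $j$.
Suppose that the indices are partitioned into groups such that
\begin{enumerate}
\item for each group, the union of its sets $B(M_j,\rho_j)$ is connected, and
\item $\dist(M_j,M_{j'})\ge4\rho_j$ whenever $j$ and $j'$ are in different groups.
\end{enumerate}
To the nodes, links, and rungs, add one vertex for each group, with this union as its set.
Add any of the tails of its legs as edges from it to the nodes in which they end.
The result is a $d$-skeleton.
\end{lemma}
\begin{proof}
We check all pairs with no vertex in common.

Nodes and links on different tracks are at distance at least $4\delta$.
On the same track, their ranges of times are more than $g$ apart, and~\eqref{eq:time} applies.

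A rung or tail has distance at least $\delta$ from the tracks on which it does not end.
On a track on which it ends, the nodes and links that share no vertex with it use only times more than $2g$ away from its own time.
A rung is at least $4g$ away in time from every other rung and every tail.
Two tails ending in different nodes either end on different tracks, and are then at distance at least $2\delta$, or belong to different stations, and then~\eqref{eq:time} applies.

Each $M_j$ has distance at least $\delta$ from $S$.
It also has distance at least $\delta$ from every rung: for its legs this follows from~\eqref{eq:time}, and for its other vertices from the fact that rungs have height at most $h-\delta$.
So $B(M_j,\rho_j)$ has distance at least $3\delta/4$ from all nodes, links, and rungs.
The sets of different groups are at distance at least $2d$ by the second hypothesis.

Finally, consider a tail starting in $M_{j'}$, and an index $j$ in another group.
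The vertex $u$ reached after $x$ steps along the tail has $\dist(u,S)=\delta-x$, so $\dist(u,M_j)\ge x$.
Also $\dist(u,M_j)\ge4\rho_j-x$.
Hence $\dist(u,M_j)\ge2\rho_j$, and $u$ has distance at least $d$ from $B(M_j,\rho_j)$.
\end{proof}

\subsection{Building a bundle}

\begin{lemma}\label{lem:bundle}
For all $n$ and $d$ there are $r^*$ and $R^*$ with the following property.
If $P$ is a geodesic in a graph $G$ with $\lambda$-bounded detours, and $I$ is an interval with no $r^*$-thin time, then there is an $(n,d,R^*)$-bundle over $I$.
\end{lemma}
\begin{proof}
For $n=1$ take $r^*=0$, $R^*=1$, and $W_t=\{p_t,p_{t+1}\}$.
We assume the lemma for $n$ and all distances, and prove it for $n+1$ and $d$.

Let $\delta=4^7d$, and let $r_0$ and $R$ be the constants for $n$ and $4\delta$.
Define $h$ and $g$ as in Section~\ref{sec:skel}, and put
\[
w=4gn(n+7),\quad r=w+h+12\delta,\quad L=\lambda(r),\quad r^*=r_0+4L,\quad R^*=60L.
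\]
Let $I=[\alpha,\beta]$ have no $r^*$-thin time.
Then $I$ has no $r$-thin time, and $J=[\alpha-4L,\beta+4L]$ is an interval of times with no $r_0$-thin time.
Fix an $(n,4\delta,R)$-bundle over $J$.

Let $G'$ be the subgraph induced by the vertices of height at least $h$.
A \emph{foot} of a set $K\subseteq V(G')$ is a time $s$ such that, for some $v\in K$, the height of $v$ equals $\dist(v,p_s)$ and is at most $h+\delta$.
The \emph{span} of $K$ is the smallest interval containing all its feet.

\paragraph{Step 1: bypasses.}
Call the times $\alpha,\alpha+12\delta,\alpha+24\delta,\dots$ in $I$ \emph{centres}.
A centre $t$ is not $r$-thin, so $p_{t-r-1}$ and $p_{t+r+1}$ are joined by a path in $B(p_t,L)\setminus B(p_t,r)$.
If a vertex of this path is within $h$ of some $p_s$, then $|s-t|>r-h$.
Call the vertex \emph{left} if $s<t$ and \emph{right} if $s>t$.
Left and right vertices are at distance more than $2r-4h>1$.

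Let $C_t$ be a minimal subpath from a left vertex to a right vertex.
Its inner vertices have height more than $h$, so its ends have height exactly $h$.
Thus $C_t$ lies in $G'$, and its span contains $[t-w-12\delta,\,t+w+12\delta]$.

We enlarge the paths $C_t$ one at a time, from left to right.
Let $K_t$ be the ball in $G'$ around $C_t$ of some radius in $[0,L]$, chosen so that
\begin{equation}\label{eq:gap}
\text{any two sets $K_t,K_{t'}$ intersect or are at distance at least $2\delta$ in $G'$.}
\end{equation}
Such a radius exists.
An earlier set $K_{t'}$ forbids fewer than $2\delta$ radii.
As it is contained in $B(p_{t'},2L)$, it forbids none unless $t-t'<4L+2\delta\le6L$.
At most $6L/(12\delta)$ centres $t'$ satisfy this, so at most $L$ of the $L+1$ radii are forbidden.

The feet of $K_t$ are within $2L+h+\delta\le3L$ of $t$.
For every $b\in I$, the span of some $K_t$ contains $[b-w,b+w]$.

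\paragraph{Step 2: a sparse cover.}
Put $b_0=\alpha$.
Given $b_{j-1}$, choose among the sets $K_t$ whose span contains $[b_{j-1}-w,b_{j-1}+w]$ one whose span extends furthest to the right.
Call it $K^j$, and call its span $[a_j,b_j]$.
Stop at the first $q\ge1$ with $b_q\ge\beta$.
Whenever the terms are defined,
\begin{equation}\label{eq:cover}
b_j+w\le b_{j+1}\le b_j+6L,\qquad a_{j+1}\le b_j-w<a_{j+2}.
\end{equation}
The last inequality holds because otherwise $K^{j+2}$ would have been preferred to $K^{j+1}$.
It follows that the $a_j$ increase, that $a_{j+2}>a_j+w$, and that
\begin{equation}\label{eq:apart}
a_{j'}>b_j+w\quad\text{whenever }j'\ge j+4.
\end{equation}

Reserve the times $a_1,b_1,\dots,a_q,b_q$, together with $\min J+g$ and $\max J-g$, and carry out the construction of Section~\ref{sec:skel}.
An interval of length less than $w$ contains at most five reserved times: two of the $a_j$, one of the $b_j$, and the two extreme times.
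Consequently each station has diameter at most $12g$, and every subinterval of $J$ of length $w-2$ contains $n$ free blocks.
Let $M_j$ be the outer set consisting of $K^j$, a leg at time $a_j$, and a leg at time $b_j$.

\paragraph{Step 3: removing near misses.}
We claim that if $|j-j'|\ge4$ and $K^j\cap K^{j'}=\emptyset$, then $\dist(M_j,M_{j'})\ge\delta$.
Suppose that $u\in M_j$ and $u'\in M_{j'}$ are at distance less than $\delta$.
If both have height at most $h+\delta$, then each is within $h+\delta$ of $p_s$ for a foot $s$ of its own set $K^j$ or $K^{j'}$.
These two feet differ by at most $2h+3\delta<w$, contrary to~\eqref{eq:apart}.

Otherwise we may assume that $u'$ has height more than $h+\delta$, so that $u'\in K^{j'}$.
A shortest path from $u'$ to $u$ stays at height more than $h$.
If $u\notin K^j$, then $u$ is on the initial descending part of a leg, and we continue back up that leg to $K^j$.
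This gives a walk in $G'$ of length less than $2\delta$ from $K^{j'}$ to $K^j$, contrary to~\eqref{eq:gap}.
The claim follows.

For each $j$, choose $\rho_j\in\{d,4d,\dots,4^6d\}$ so that no $j'$ with $1\le|j-j'|\le3$ satisfies $\rho_j<\dist(M_j,M_{j'})<4\rho_j$.
There are seven candidates, and each of the at most six indices $j'$ excludes at most one.
Write $N_j=B(M_j,\rho_j)$.
By this choice and the claim,
\begin{equation}\label{eq:clean}
N_j\cap N_{j'}=\emptyset\quad\text{implies}\quad\dist(M_j,M_{j'})\ge4\rho_j.
\end{equation}

Select indices as follows, starting with $1$ and ending with $q$.
After $j$, select the largest $j'>j$ for which $N_{j'}$ meets $N_j$.
If there is none, select $j+1$ and begin a new \emph{run}.
The sets $N_j$ of a run have a connected union, and those of different runs are disjoint.
By~\eqref{eq:clean}, we can apply Lemma~\ref{lem:skeleton} to the selected sets, with the runs as groups.

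For a run with first index $j$ and last index $j'$, call $a_j$ its \emph{entry time} and $b_{j'}$ its \emph{exit time}.
Add as edges the tail of $M_j$ at time $a_j$ and the tail of $M_{j'}$ at time $b_{j'}$.
Let $A$ be the resulting $d$-skeleton.
By~\eqref{eq:cover}, the entry time of every run but the first precedes the exit time of the previous run by at least $w$.

\paragraph{Step 4: Menger's theorem.}
Direct the links forwards in time and the rungs both ways.
Direct each entry tail into its run and each exit tail out of its run.
The \emph{sources} are the $n$ nodes of the first station and the first run.
The \emph{sinks} are the $n$ nodes of the last station and the last run.

We show that there are $n+1$ disjoint directed paths from the sources to the sinks.
Otherwise some set $Z$ of at most $n$ vertices meets all such paths.
Then $Z$ consists of exactly one node on each track.
Let $\sigma^-$ and $\sigma^+$ be the earliest and the latest station containing a node of $Z$.

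Suppose first that $\max\sigma^+-\min\sigma^-\ge w-2$.
Then $n$ free blocks lie between $\sigma^-$ and $\sigma^+$, and one of them contains no node of $Z$.
Some tracks meet $Z$ before this block and the others after it, and both kinds occur.
Some rung of the block joins a track of the second kind to a track of the first kind.
Following the former to this rung and the latter from it avoids $Z$, a contradiction.

So $\max\sigma^+-\min\sigma^-<w-2$.
Take the first run whose exit time exceeds $\max\sigma^+$, or the last run if there is none.
Either this run is a sink, or its exit tail ends at a station after $\sigma^+$.
Either it is a source, or its entry time is at most $\max\sigma^+-w$, so that its entry tail starts at a station before $\sigma^-$.
Again there is a directed path from a source to a sink avoiding $Z$, a contradiction.

\paragraph{Step 5: the new tracks.}
The $n+1$ paths give connected sets at pairwise distance at least $d$.
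It remains to parametrize each of them as a track.
List the sets $V_1,V_2,\dots$ of the vertices and edges along one path, replacing each run by its sets $N_j$ in order.
Consecutive sets in the list intersect.

Assign times $t_1,t_2,\dots$ to these sets.
A node at station $\sigma$ gets the time $\max\sigma$, and $N_j$ gets the time $b_j$.
A link gets the time of its earlier node, and a rung or tail gets the time of a node incident with it.
These times are nondecreasing, because stations have diameter at most $12g$ and $b_j-a_j\ge2w$.
The first is at most $\alpha+6L$ and the last is at least $\beta$.

Consecutive reserved times differ by at most $10L$, by~\eqref{eq:cover}.
Hence $V_i\subseteq B(p_{t_i},20L)$ for all $i$, and so $t_{i+1}-t_i\le40L$.
In particular, every $t\in I$ is within $20L$ of some $t_i$.
Let $W_t$ be the union of the sets $V_i$ with $|t_i-t|\le40L$.
These sets are consecutive in the list, so $W_t$ is connected.
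Moreover $W_t\subseteq B(p_t,60L)$, and $W_t$ meets $W_{t+1}$.
Thus we have an $(n+1,d,R^*)$-bundle over $I$.
\end{proof}

\subsection{Linking independent pairs}
Near a thin time there may be room for only one path.
The next lemma moves another path away from all thin times at once.

\begin{lemma}\label{lem:clear}
For all $r$ and $c$ there is a $c'$ with the following property.
Let $P$ be a geodesic in a graph with $\lambda$-bounded detours, and let $Q$ be a $u$--$v$ path.
Suppose that $u$ and $v$ are not separated by any ball $B(p_t,\rho)$ where $t$ is $r$-thin and $r\le\rho\le c'$.
Then $B(Q,c')$ contains a $u$--$v$ path that avoids $B(p_t,c)$ for every $r$-thin time $t$.
\end{lemma}
\begin{proof}
Put $c_3=2c+4r$, $c_2=c_3+2\lambda(c_3)$, $c_1=c_2+2\lambda(c_2)$, and $c'=c_1+2\lambda(c_1)$.
We may assume that $u$ is in the component of $P$.
Let $p_s$ be a vertex of $P$ nearest to $u$.
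Choose the following $r$-thin times, each if it exists: the last one $t^-<s-2r$, any one $t^0\in[s-2r,s+2r]$, and the first one $t^+>s+2r$.

Apply Lemma~\ref{lem:detour} at the corresponding vertices of $P$ in turn, with radii $c_1,c_2,c_3$.
The second and third applications move the path by at most $c_1-c_2$ and $c_2-c_3$.
We therefore obtain a $u$--$v$ path $Q'\subseteq B(Q,c')$ that avoids the balls of radius $c_3$ around all the chosen vertices.

Let $t$ be $r$-thin.
If $|t-s|\le2r$, then $B(p_t,c)\subseteq B(p_{t^0},c_3)$.
Otherwise, by symmetry, let $t\le t^-$.
If $t\ge t^--c-r$, then $B(p_t,c)\subseteq B(p_{t^-},c_3)$.
So assume that $t<t^--c-r$, and suppose that $Q'$ meets $B(p_t,c)$.
Then $Q'$, this ball, and $p_0\dots p_t$ connect $u$ to $p_0$ outside $B(p_{t^-},r)$.

A shortest path from $u$ to $p_s$ also avoids $B(p_{t^-},r)$.
Indeed, a vertex of it in that ball would have height at most $r$, and so would be within $r$ of $p_s$, whereas $s-t^->2r$.
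Thus $u$ is connected to $p_N$ outside $B(p_{t^-},r)$ as well.
This contradicts that $t^-$ is $r$-thin.
\end{proof}

Call pairs of vertices $(x_1,y_1),\dots,(x_k,y_k)$ \emph{$\rho$-independent} if each $x_i$ is joined to $y_i$ by a path, and no ball of radius $\rho$ separates two of the pairs.

\begin{lemma}\label{lem:link}
For all $k$ and $d$ there is a $\rho$ with the following property.
If $(x_1,y_1),\dots,(x_k,y_k)$ are $\rho$-independent in a graph $G$ with $\lambda$-bounded detours, then there are $k$ paths from $\{x_1,\dots,x_k\}$ to $\{y_1,\dots,y_k\}$ at pairwise distance at least $d$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial.
Let $\delta=4^7d$, and let $r$ and $R$ be given by Lemma~\ref{lem:bundle} for $k$ tracks and distance $4\delta$.
Define $h$ and $g$ as before, put $c=100gk+r$, and take $c'$ from Lemma~\ref{lem:clear}.
Choose $\rho\ge c'$ large enough for the induction hypothesis with distance $c+2c'$.
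This gives $k-1$ \emph{old paths} from $\{x_1,\dots,x_{k-1}\}$ to $\{y_1,\dots,y_{k-1}\}$ at pairwise distance at least $c+2c'$.
Let $P$ be a geodesic from $x_k$ to $y_k$.
From now on, thin means $r$-thin.

\paragraph{Clearing the thin times.}
Let $B$ be a ball of radius in $[r,c']$ around $p_t$, where $t$ is thin.
It separates $x_k$ and $y_k$, and hence none of the other pairs.
So $x_1,\dots,x_{k-1}$ and $y_1,\dots,y_{k-1}$ lie outside $B$, and each component of $G-B$ contains equally many vertices from the two lists.
At most one old path meets $B$, and every other old path has both ends in one component.
By counting, the remaining path also has both ends in one component.

We can therefore apply Lemma~\ref{lem:clear} to each old path.
Afterwards the old paths are at pairwise distance at least $c$, and they avoid $B(p_t,c)$ for all thin $t$.

A \emph{stretch} is a maximal interval without thin times.
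Fix a $(k,4\delta,R)$-bundle over each stretch.
Now attach a new pendant path with $h$ edges at each end of each old path, and extend the old paths along them.
This changes no distance between original vertices, and it ensures that the ends of the old paths have height at least $h$.
We will not use bounded detours again.

\paragraph{The skeleton.}
Suppose that an old path $Q$ has a vertex of height at most $h$.
Its first and last such vertices have height exactly $h$.
Let $p_{\tau'}$ and $p_{\tau''}$ be vertices of $P$ nearest to them, and call $\tau'$ and $\tau''$ the \emph{leg times} of $Q$.
Each leg time is more than $c-h$ away from every thin time.
Leg times of different old paths differ by at least $c-2h\ge90gk$.

The times $\tau'$ and $\tau''$ lie in the same stretch.
Otherwise, for a thin time $t$ between them, we could connect $p_0$ to $p_N$ outside $B(p_t,r)$ using $P$, $Q$, $B(p_{\tau'},h)$, and $B(p_{\tau''},h)$.

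Let $J_1,\dots,J_q$ be the stretches that contain leg times, in order.
In $J_i$, reserve its leg times together with $\min J_i+g$ and $\max J_i-g$, and carry out the construction of Section~\ref{sec:skel}.
For an old path $Q$ with leg times in $J_i$, let $M'$ consist of its initial segment up to the first vertex of height $h$, and a leg from that vertex at time $\tau'$.
Define $M''$ in the same way from its final segment.
These outer sets are contained in $B(Q,2h)$, so those of different old paths are at distance at least $c-4h\ge8d$.

If $\dist(M',M'')<4d$, make $M'$ and $M''$ one group, with radii $2d$ and no tails, and call $Q$ \emph{closed}.
Otherwise make them two groups, each with radius $d$ and with its tail, and call $Q$ \emph{open}.
Lemma~\ref{lem:skeleton} gives a $d$-skeleton $A_i$ for each $J_i$.

We join these skeletons by contracting the parts of $P$ between them.
For $0\le i\le q$, identify all nodes of the last station of $A_i$ and of the first station of $A_{i+1}$ into one vertex $o_i$, called a \emph{gate}.
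Its set is the union of the balls $B(p_t,R)$ over
\[
\max J_i-2g\le t\le\min J_{i+1}+2g.
\]
Here the lower limit is $0$ for $i=0$ and the upper limit is $N$ for $i=q$; if $q=0$, we simply create $o_0$.
The identified stations consist of one time each, so this set contains the sets of the identified nodes.
Finally, add an isolated vertex for each old path with no leg times, with that path as its set.

The result $A$ is a $d$-skeleton.
To see this, note that nodes, links, rungs, tails, and gates have height at most $R+\delta$.
The set of a group consists of a part of height at least $h-2d$ and of parts lying at its leg times.
Consider two elements of $A$ with no common vertex that are not covered by Lemma~\ref{lem:skeleton}.
If both come from old paths as groups or isolated vertices, these old paths are different, and the sets are at distance at least $c-4h-4d\ge d$.
In every other case we compare them part by part: the heights differ by at least $\delta-2d\ge d$, or the times differ by at least $g$.

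\paragraph{Menger's theorem.}
Suppose that $J_i$ contains the leg times of exactly $m\le k-1$ open paths.
In $A_i$, with its two gates, take as sources $o_{i-1}$ and the $m$ groups $M'$ of these paths.
Take as sinks $o_i$ and the $m$ groups $M''$.
We claim that there are $m+1$ disjoint paths from the sources to the sinks.

The \emph{zone} of a gate consists of that gate.
The zone of a group with leg time $\tau$ consists of the group and all nodes whose station meets $[\tau,\tau+12gk]$.
This interval contains two blocks after $\tau$ and at most one further reserved time, so it contains a free block.
Hence every zone is connected, and it contains or is adjacent to a node of every track.
The zones of different sources are disjoint, because their leg times differ by at least $90gk$, and the same holds for sinks.

Let $Z$ be a set of at most $m$ vertices.
It misses the zone of some source and the zone of some sink.
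It also misses all nodes, other than gates, of one of the $k$ tracks.
That track connects the two zones outside $Z$.
Menger's theorem now gives the claim.

Concatenate these paths at the gates $o_1,\dots,o_{q-1}$; if $q=0$, take the one-vertex path $o_0$.
Add, as one-vertex paths, the groups of the closed paths and the old paths with no leg times.
We obtain $k$ disjoint paths in $A$, and thus $k$ connected sets at pairwise distance at least $d$.
Each of them joins $x_k$ or the start of an old path to $y_k$ or the end of an old path.
Taking a path in each set and removing the pendant edges proves the lemma.
\end{proof}

\subsection{Finding independent pairs}
The last lemma holds in every graph.

\begin{lemma}\label{lem:pairs}
For all $k$ and $\rho$ there is an $\ell$ such that, for every graph $G$ and all $X,Y\subseteq V(G)$, either $X\times Y$ contains $k$ pairs that are $\rho$-independent, or at most $k-1$ balls of radius $\ell$ together meet every path from $X$ to $Y$.
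\end{lemma}
\begin{proof}
Call a cycle \emph{isometric} if distances along it equal distances in $G$.
The isometric cycles generate the cycle space, since every other cycle is a sum of shorter cycles.

We glue a \emph{cap} to each isometric cycle $C$.
Take the Cartesian product of $C$ with a path of length $|C|$, identify one of its two boundary cycles with $C$, and join the other to a new apex vertex.
Let $G^*$ be the resulting graph.
Each cap is a disc bounded by its cycle whose faces have length at most four.
Modulo these faces, every cycle of $G^*$ reduces to an element of the cycle space of $G$, and every isometric cycle of $G$ reduces to zero.
So cycles of length at most four generate the cycle space of $G^*$.
A path through a cap is no shorter than the distance between its ends along $C$, so distances between vertices of $G$ are unchanged.

Apply Theorem~\ref{the:alb} to $G^*$ with $k$ and distance $4\rho+1$, and let $\ell^*$ be the radius it provides.
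A ball of radius $\ell^*$ in $G^*$ meets $G$ in a subset of a ball of radius $2\ell^*$ in $G$.
Thus, if the theorem returns balls, we are done with $\ell=2\ell^*$.

Otherwise we have paths $Q_1,\dots,Q_k$ in $G^*$ at pairwise distance more than $4\rho$, where $Q_i$ joins $x_i\in X$ to $y_i\in Y$.
The vertices $x_i$ and $y_i$ are then in the same component of $G$.
Let $B=B(z,\rho)$ be a ball of $G$.
All but at most one of the $Q_i$ have distance more than $2\rho$ from $z$.
It suffices to show that $B$ does not separate the ends of such a path $Q_i$ in $G$.

Consider an excursion of $Q_i$ into a cap, with ends $u$ and $v$ on the isometric cycle $C$.
Suppose that both arcs of $C$ between $u$ and $v$ meet $B$.
The two meeting points are joined by an arc of length at most $2\rho$, which contains $u$ or $v$.
That vertex is within $\rho$ of $B$, and so within $2\rho$ of $z$, a contradiction.
Hence each excursion can be replaced by an arc avoiding $B$, which gives an $x_i$--$y_i$ walk in $G-B$.
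\end{proof}

To prove Theorem~\ref{the:main}, take $\rho$ from Lemma~\ref{lem:link} and then $\ell$ from Lemma~\ref{lem:pairs}.
If the second outcome of Lemma~\ref{lem:pairs} holds, we have the required balls.
If the first holds, Lemma~\ref{lem:link} turns the independent pairs into the required paths.

\section{Proofs of corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
Let $G$ be locally finite and quasi-transitive, and fix $r$.
Up to automorphisms, there are finitely many triples $(z,u,v)$ in which $u$ and $v$ have distance $r+1$ from $z$.
For each such triple with $u$ and $v$ in the same component of $G-B(z,r)$, choose a $u$--$v$ path in that component.
Let $\lambda(r)>r$ be large enough that each chosen path lies in its ball $B(z,\lambda(r))$.
Then $G$ has $\lambda$-bounded detours, and Theorem~\ref{the:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
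Suppose that $G$ has no $K$-fat model of some finite planar graph $H$.
Let $H'$ be obtained from $H$ by subdividing each edge twice.
By the grid minor theorem~\cite{RS}, there is an $n\ge2$ such that every graph of treewidth at least $n-1$ has an $H'$ minor.
Take $d=K$ and $\delta=4^7d$, let $r$ and $R$ be given by Lemma~\ref{lem:bundle} for $n$ and $4\delta$, and define $g$ as before.

Suppose that some geodesic has an interval $J$ of length $4gn(n+2)$ with no $r$-thin time.
Take a bundle over $J$ and reserve only the two extreme times.
Lemma~\ref{lem:skeleton}, with no outer sets, gives a $K$-skeleton $A$ with $n$ free blocks.
The nodes of each free block form a connected subgraph that meets all $n$ tracks.
The unions of one track and one free block therefore form a bramble of order at least $n$.
So $A$ has treewidth at least $n-1$, and it contains a minor model of $H'$.

For a vertex $x$ of $H$, take the union of the sets $U_a$ over its connected subgraph in this model and over the model edges that leave this subgraph.
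For an edge of $H$, take the union over the subgraphs of its two subdivision vertices and the model edge between them.
Inside this union choose a path joining the sets of the two ends.
Any two of these objects use disjoint sets of vertices of $A$, unless they belong to an edge and one of its ends.
They form a $K$-fat model of $H$, a contradiction.

Hence every time on every geodesic is within $4gn(n+2)$ of an $r$-thin time.
In particular, the ends of any geodesic are separated by the ball of radius $r+4gn(n+2)$ around a middle vertex.
Manning's bottleneck criterion~\cite[Theorem~4.6]{Man} states that a connected graph in which this holds with a uniform radius is quasi-isometric to a tree.
\end{proof}

\end{document}
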